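\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spi}{sp}

\begin{document}

\title{Real and complex rational curves on del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the rational curves through points on a del Pezzo threefold of arbitrary degree with those on a single hyperplane section. First, we prove an identity of Gromov--Witten invariants which contains the formulas of Zahariuc, Brugall\'e--Georgieva and Nguyen, covers the remaining threefolds, and explains Zahariuc's constant $d(9-d)$. Second, we prove a real version, in which the constant is a linking number. It determines the Welschinger invariants of every real del Pezzo threefold, on every component of the real locus and for every positive number of real points.
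\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
A del Pezzo threefold is a smooth complex projective threefold $X$ with $-K_X=2H$ and $H$ ample. Its degree $d=H^3$ lies between $1$ and $8$, and $h^0(H)=d+2$. From the classification \cite{IP} we need the following.

$\bullet$ If $d\geq 3$, then $H$ is very ample.

$\bullet$ If $d=2$, then $X$ is a double cover $y^2=f_4$ of $\PP^3$.

$\bullet$ If $d=1$, then $X$ is a sextic $y^2=z^3+f_4z+f_6$ in $\PP(1,1,1,2,3)$. The system $|H|$ has one base point $o$ and defines an elliptic fibration over $\PP^2$.

\noindent We call the members of $|H|$ \emph{sections}. A smooth section $j:S\to X$ is a del Pezzo surface of degree $d$. Its vanishing lattice
$$\Lambda=\ker\big(j_*:\mathrm H_2(S,\Z)\to \mathrm H_2(X,\Z)\big)$$
is negative definite of rank $10-d-b_2(X)>0$. For curve classes $\beta$ on $X$ and $\gamma$ on $S$ of degree $e\geq1$ with respect to $H$, put
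$$N_X(\beta)=\langle\pt^e\rangle^X_{0,\beta},\qquad N_S(\gamma)=\langle\pt^{e-1}\rangle^S_{0,\gamma}.$$
For $2\leq d\leq5$, Zahariuc \cite[Theorem 1.2]{Za} proved that
\begin{equation}\label{eq:Z}
N_X(\beta)=\frac1{d(9-d)}\sum_{j_*\gamma=\beta}(e^2-d\gamma^2)N_S(\gamma).
\end{equation}
He found the constant case by case and asked for an explanation. He also asked for a real version, which would compute the Welschinger invariants of these threefolds. We answer both questions in all degrees.

\begin{thm}\label{thm:complex}
For every del Pezzo threefold $X$ and all $\delta,\delta'\in\Lambda$,
\begin{equation}\label{eq:complex}
(\delta\cdot\delta')\,N_X(\beta)=-\sum_{j_*\gamma=\beta}(\gamma\cdot\delta)(\gamma\cdot\delta')\,N_S(\gamma).
\end{equation}
\end{thm}

\noindent Let $\gamma_\Lambda$ be the orthogonal projection of $\gamma$ to $\Lambda\otimes\Q$. The trace of \eqref{eq:complex} is
$$(\operatorname{rk}\Lambda)N_X(\beta)=-\sum\gamma_\Lambda^2N_S(\gamma).$$
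For $d\leq5$ we have $\operatorname{rk}\Lambda=9-d$ and $-\gamma_\Lambda^2=(e^2-d\gamma^2)/d$. This gives \eqref{eq:Z}, now also for $d=1$, and accounts for both factors of the constant.

Suppose next that $X$ is real, with conjugation $\tau$, and let $L$ be a connected component of $\R X\neq\varnothing$. Then $H$ is a real line bundle, so $L$ is orientable. Fix an orientation and a spin structure on $L$. For $1\leq r\leq e$ with $r\equiv e\bmod2$, the Welschinger invariant $W_X(\beta,r)$ counts the real rational curves of class $\beta$ through $r$ general points of $L$ and $(e-r)/2$ general pairs of conjugate points \cite{We2,We3}. Each curve is weighted by its spinor state, normalized as in \eqref{eq:sp}.

Let $S$ be a smooth real section and $F=L\cap S$. Choose any general real configuration on $S$ consisting of $r-1$ points of $F$ and $(e-r)/2$ conjugate pairs. Let $W_S(\gamma,r-1)$ be Welschinger's count \cite{We1} of the real rational curves of class $\gamma$ through it whose real branch lies in $F$. Here a curve with $m$ solitary nodes has sign $(-1)^m$, and an immersed curve which is not nodal has the sign of a nodal perturbation. See \cite{Br} and its references for the computation of Welschinger invariants of surfaces.

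The spin structure induces a quadratic function $q_F:\mathrm H_1(F,\Z/2)\to\Z/4$, recalled in \S\ref{ss:ribbons}. A class $\gamma$ is \emph{real} if $\tau_*\gamma=-\gamma$. In that case let $[\gamma]_F$ be the Poincar\'e dual of $w_1(\OO(\gamma)|_F)$, and put
$$\chi(\gamma)=i^{\,q_F([\gamma]_F)-\gamma^2}.$$
This is $\pm1$ whenever $W_S(\gamma,r-1)\neq0$. Sums involving $W_S$ run over real classes.

A \emph{saddle} of $L$ is a point of $L$ at which some real section is singular, with local real equation $z_1^2+z_2^2-z_3^2=0$. That section has smooth real perturbations with local equation $z_1^2+z_2^2-z_3^2=t>0$, which we call \emph{one-sheeted smoothings}.

\begin{thm}\label{thm:real}
Let $X$ be any real del Pezzo threefold and $L$ any component of $\R X$.

\emph{(a)} Suppose that $L$ has a saddle. Let $S$ be a one-sheeted smoothing and $\delta\in\Lambda$ the vanishing cycle, suitably oriented. Then, for all $\beta$ and all $r\geq1$,
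\begin{equation}\label{eq:real}
W_X(\beta,r)=\frac12\sum_{j_*\gamma=\beta}\chi(\gamma)\,(\gamma\cdot\delta)\,W_S(\gamma,r-1).
\end{equation}

\emph{(b)} A saddle exists whenever $d\geq4$. If $L$ has no saddle, all $W_X(\beta,r)$ vanish.

\emph{(c)} We have $W_X(\beta,r)=0$ if $d=1$, and also if $d=2$ and $e$ is even.
\end{thm}

Part (a) is a case of an identity valid on every smooth real section. If $[L]=0$ in $\mathrm H_3(X,\Q)$, a real class $\delta\in\Lambda$ has a linking number $\lk(\delta,L)\in\Q$. To obtain it, represent $\delta$ by a rational cycle in $S\setminus\R S$ and intersect with a rational $4$-chain in $X$ bounded by $L$. Lemma \ref{lem:lk} shows that the choices do not matter.

\begin{thm}\label{thm:link}
Let $S$ be any smooth real section and $\delta\in\Lambda$ a real class. If $[L]=0$ in $\mathrm H_3(X,\Q)$, then
\begin{equation}\label{eq:link}
2\lk(\delta,L)\,W_X(\beta,r)=\sum_{j_*\gamma=\beta}\chi(\gamma)\,(\gamma\cdot\delta)\,W_S(\gamma,r-1).
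\end{equation}
If $[L]\neq0$, then $W_X(\beta,r)$ and the sum both vanish.
\end{thm}

The closest earlier results concern $\operatorname{rk}\Lambda=1$. The complex and real formulas for $\PP^3$ are due to Brugall\'e and Georgieva \cite{BG}, following Koll\'ar \cite{Ko15}. Ding \cite{Di} treated the blowup of $\PP^3$ at a point. Nguyen \cite{Ng} treated all the threefolds with $\operatorname{rk}\Lambda=1$, namely these two and $(\PP^1)^3$. She asked how her complex formula, the rank one case of \eqref{eq:complex}, is related to \eqref{eq:Z}, and raised the problem for arbitrary degree. Theorem \ref{thm:complex} adds $d=1$ and the flag threefold to the known complex cases. Theorem \ref{thm:real} adds all $d\leq5$ and the flag threefold to the known real cases. We do not treat positive genus, or real configurations without real points.

\subsection{The approach by specialization}
In \cite{BG,Ko15,Ng,Za}, all $e$ points are placed on the base curve of a pencil of sections. Over $\R$ this requires following the changes of topology in the pencil. We place only $e-1$ points on a single section $S$. By B\'ezout's theorem, a curve through them which meets $S$ at two more points has a component in $S$.

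In the complex case we ask the curve to meet two cycles $\delta,\delta'$ in $S$. The total count is zero, since the cycles bound in $X$. The curves either lie in $S$ or pass through a point of $\delta\cap\delta'$, and this gives \eqref{eq:complex}.

In the real case one cycle is enough, because a real curve through a point also contains its conjugate. The real curves through $e-1$ points, cut into halves along their real parts, sweep out a $4$-chain with boundary $2W_X(\beta,r)L$. Intersecting it with $\delta$ gives \eqref{eq:link}.

This chain is an algebraic form of a known principle of open Gromov--Witten theory: a real point constraint can be traded for a small sphere linking $L$, which also forces vanishing when $[L]\neq0$. See Chen--Zinger \cite{CZ} and Solomon--Tukachinsky \cite{ST}. We construct the chain directly in order to control the signs. Weights of the form $i^{q-\gamma^2}$ appear in the work of Finashin and Kharlamov \cite{FK} on surfaces. The use of reflections in \S\ref{s:saddles} goes back to an observation of Mikhalkin on $\PP^3$, reported in \cite{We2}.

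\subsection{An example}
The two-dimensional spaces of commuting traceless symmetric $3\times3$ matrices form a real del Pezzo threefold $X$ of degree $5$. Let $S$ be the plane blown up at four real points, and write $\gamma=ah-\sum b_iE_i$. We show in \S\ref{ss:quintic} that \eqref{eq:real} becomes
\begin{equation}\label{eq:quintic}
|W_X(e,r)|=\frac18\Big|\sum_{3a-\sum b_i=e}(-1)^a(3e-5a)\,W_S(\gamma,r-1)\Big|.
\end{equation}
The first values are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$e$&1&2&3&4&5&6\\ \hline
$N_X(e)$&3&1&1&3&10&56\\
$|W_X(e,r)|$&3&1&1&3&0&$3r+8$
\end{tabular}
\end{center}
Thus at least $26$ of the $56$ rational sextics through six general real points are real.

\section{Preliminaries}

\subsection{Rational curves through general points}
A rational curve is irreducible and is identified with its normalization map $f$. We write $N$ for the normal sheaf of $f$, and $N'$ for $N$ modulo torsion. A curve of degree $a$ in $X$ is \emph{balanced} if $f$ is an immersion and $N\cong\OO(a-1)^{2}$. Degrees will always be bounded by a fixed $e$.

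We use three standard facts; see \cite[II.3]{Ko96}. First, if $f$ maps a reduced divisor $D\neq0$ bijectively to a general collection of points, then $\mathrm H^1(f^*T(-D))=0$; in particular $f$ is free. Second, a general deformation of a free curve avoids a given subset of codimension two. Third, at a general member of a reduced family of distinct curves, the tangent space of the family injects into $\mathrm H^0(N')$.

\begin{lem}\label{lem:surface}
On a del Pezzo surface with at most Du Val singularities, a family of rational curves of degree $a$ has dimension at most $a-1$. If the surface is smooth, $a\geq2$ and equality holds, the general member is immersed.
\end{lem}

\begin{proof}
On the minimal resolution, $N'$ is a line bundle of degree at most $a-2$, with equality only for an immersion.
\end{proof}

When $d=1$, \emph{we assume until further notice that $X$ and $S$ are general}. The assumption is removed in \S\ref{ss:special}. It implies that the rational curves of degree one on $S$ are immersed, since they are $(-1)$-curves or nodal anticanonical curves. It also implies that all sections of $X$ have at most Du Val singularities, and that all but finitely many are smooth or have just one node. Indeed, restriction of $(f_4,f_6)$ to a line is surjective, and the Weierstrass surfaces violating these two conditions have codimension at least three and two respectively.

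\begin{lem}\label{lem:low}
All but finitely many rational curves of degree one in $X$ are immersed and satisfy $\mathrm H^1(N)=0$. The non-immersed rational curves of degree two form a family of dimension at most two.
\end{lem}

\begin{proof}
For $d\geq3$ these curves are lines and smooth conics. The normal bundle of a line has degree zero and embeds in a sum of copies of $\OO(1)$, so $\mathrm H^1(N)=0$.

For $d=2$ the same argument applies to the curves of degree one outside the ramification divisor. This divisor is a smooth quartic surface and contains finitely many lines. A non-immersed curve of degree two is the preimage of a line having triple contact with the quartic, and such lines depend on two parameters.

Let $d=1$. A curve of degree one lies in a section. It maps isomorphically to a line in $\PP^2$ unless it contains $o$, in which case it is a singular fiber. Only finitely many fibers are cuspidal, and each section contains finitely many rational curves of degree one. So, with finitely many exceptions, the curve is smooth or nodal and lies in a section $s=0$ with at most one node. Then $ds:N\to\OO(1)$ has $k\leq2$ zeros, counted with multiplicity. Hence $N$ is an extension of $\OO(1-k)$ by $\OO(k-1)$, and $\mathrm H^1(N)=0$.

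For a non-immersed curve of degree two, the map $\mathrm H^0(X,H)\to\mathrm H^0(\PP^1,\OO(2))$ is not an isomorphism, so the curve lies in a section. By Lemma \ref{lem:surface}, a smooth section contains finitely many such curves, and a singular one at most a one-dimensional family. This gives the bound.
\end{proof}

\begin{lem}\label{lem:threefold}
\emph{(a)} A rational curve of degree $a$ in $X$ contains at most $a$ general points. Those containing $a$ general points are balanced and finite in number. Every genus zero stable map of degree $e$ through $e$ general points is such a curve.

\emph{(b)} All but finitely many rational curves of degree $a$ through $a-1$ general points are immersed and satisfy $\mathrm H^1(N(1-a))=0$.
\end{lem}

\begin{proof}
Passing through $k\geq1$ general points gives $\mathrm H^1(N'(-k))=0$, and so $2k-2\leq\deg N'\leq2a-2$. This proves the first two assertions of (a). For the third, each component of the image must have multiplicity one and contain as many of the points as its degree. Distinct components are then independent general members of families of free curves, and are disjoint. So there is only one.

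In (b) we may assume $a\geq2$, and only the immersion property remains to be proved. If it fails, there is a family of non-immersed free curves of dimension at least $2a-1$. Lemma \ref{lem:low} excludes $a=2$. For $a\geq3$, a general member has $\deg N'=2a-3$, so it has one simple ramification point. Moreover $N'\cong\OO(a-1)\oplus\OO(a-2)$ is ample, and the tangent space of the family is all of $\mathrm H^0(N')$.

Choose a local parameter $t$ so that all nearby members ramify at $t=0$. Locally $N'$ is the quotient of $f^*T_X$ by $u=f'/t$, and the variations in the family have the form $v=v_0+O(t^2)$. If $v$ vanishes in $N'$ at $0$, then $v_0=cu(0)$ for a constant $c$, and $v-cu=-ct\,u'(0)+O(t^2)$. So the derivatives at $0$ of the sections of $N'$ vanishing there lie in a line. This contradicts ampleness.
\end{proof}

\noindent The proof of (a) did not use the generality of $X$.

\subsection{Ribbons and spinor states}\label{ss:ribbons}
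A \emph{ribbon} $R$ in $L$ is an immersed circle with a real line subbundle of its normal bundle. It has a regular homotopy invariant $q(R)\in\Z/4$, determined by two rules. A right-handed half twist adds $1$. An orientable ribbon gives a loop of frames of $TL$, and $q(R)$ is $2$ if this loop lifts to a loop in the spin bundle and $0$ if it does not. Changing the spin structure by $u\in\mathrm H^1(L,\Z/2)$ adds $2u(R)$.

For a surface $F$ immersed in $L$, the quadratic function $q_F$ satisfies $q_F(c+c')=q_F(c)+q_F(c')+2c\cdot c'$. If $c$ is an immersed circle in $F$ with $n$ transverse double points, and $R$ is its ribbon in $F$, then
\begin{equation}\label{eq:KT}
q_F([c])=q(R)+2n.
\end{equation}
See \cite[\S\S3--4]{KT} for these facts.

Let $f:C\to X$ be a real balanced curve of degree $e$ whose real circle maps to $L$. The real subbundles $\OO(e-1)\subset N$ define homotopic ribbons $R_f$. We set
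\begin{equation}\label{eq:sp}
\spi(f)=i^{\,q(R_f)-e-1}\in\{\pm1\}.
\end{equation}
Up to a sign depending only on $e$, this is the spinor state of \cite[\S2.2]{We2}.

For any real immersion of degree $e$ and any real line subbundle $A\subset N$ of degree $e-2$, put
$$w(A)=i^{\,q(\R A)-e+2}.$$
If $f$ is balanced, then $A\subset N$ is a twist of the tautological inclusion $\OO(-1)\subset\OO^2$. So $\R A$ differs from $R_f$ by one half twist. Let $\eta(A)=1$ if this half twist is right-handed, and $\eta(A)=-1$ otherwise. Then $q(\R A)=q(R_f)+\eta(A)$, which gives
\begin{equation}\label{eq:eta}
\spi(f)=\eta(A)\,w(A).
\end{equation}

\section{Curves through all but one of the points}

\subsection{Degenerations in codimension one}
Let $C$ be a nodal curve of genus zero, and let $f:C\to X$ be an unramified map of degree $e$, birational onto its image. Its normal sheaf $N$ is locally free. Let $D$ be an effective divisor of degree $e$ in the smooth locus of $C$. We call $(f,D)$ \emph{good} in the following two cases:

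(I) $C$ is smooth, and $N(-D)$ is $\OO(-1)^2$ or $\OO\oplus\OO(-2)$;

(II) $C$ has two components, and $N(-D)$ restricts to $\OO\oplus\OO(-1)$ on each.

\noindent For an $e$-pointed stable map, $D$ is the divisor of markings.

\begin{prop}\label{prop:good}
Let $\xx\in X^{e-1}$ be general. There is a closed subset $Z\subset X$ of dimension at most one such that every $e$-pointed genus zero stable map of degree $e$ through $(\xx,p)$, with $p\notin Z$, is good. In case \emph{(II)}, the component not carrying the last marking maps into $Z$.
\end{prop}

\begin{proof}
Call a rational curve \emph{rigid} if it contains as many points of $\xx$ as its degree. There are finitely many, and we put them and $\xx$ in $Z$. Assign each point of $\xx$ to one component of the image containing it. A component $C_0$ through $p$ is not rigid. By Lemma \ref{lem:threefold}(a), it receives $\deg C_0-1$ points, all other components are rigid, and all multiplicities are one. The rigid components are mutually disjoint, so each meets $C_0$. Stability now excludes contracted components.

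Fix the assignment of points, and add to $Z$ the exceptions in Lemma \ref{lem:threefold}(b). The remaining choices of $C_0$ form a smooth surface $M_0$, with universal curve $U_0\to X$. If there is no rigid component, we are in case (I).

The rigid components are general members of families of free curves, chosen independently of $M_0$ and of one another. By generic smoothness each is transverse to $U_0\to X$, and only finitely many $C_0$ meet two of them. Add these to $Z$. We are left with one rigid component $C_1$, of degree $a$, say.

For a fixed $C_0$, the other balanced curves of degree $a$ tangent to it have codimension at least two in their family. For $a\geq2$ this holds because a point and a tangent direction impose four conditions on curves with ample normal bundle. For $a=1$ the balanced curves form local foliations, so only finitely many are tangent to $C_0$. Hence only finitely many $C_0$ are tangent to the general curve $C_1$. Add these to $Z$ too.

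Now $f$ is unramified. The bundle $N|_{C_i}$ is obtained from the normal bundle $N_i$ of $C_i$ by allowing a simple pole at the node in the direction of the other branch \cite[Lemma 2.6]{GHS}. If $N_i(-D)=\OO(-1)^2$, this gives $\OO\oplus\OO(-1)$. Otherwise $i=0$ and $N_0(-D)=\OO\oplus\OO(-2)$. Transversality to $U_0$ says that the direction of $C_1$ is not that of the summand $\OO$, so the result is the same.
\end{proof}

For a good pair, call a line subbundle $A\subset N$ \emph{admissible} if $A(-D)\cong\omega_C$ and, in case (II), $A$ surjects onto the space $T^1$ of first order smoothings of the node. Such subbundles exist. In case (II) this is because $\OO\oplus\OO(-1)$ has a subbundle $\OO(-1)$ through every direction at the node but one. They can be chosen real when the pair and the components of $C$ are real.

Put $Q=N/A$, so that $Q(-D)\cong\OO_C$. Then $\mathrm H^1(N)=0$, so $f$ is unobstructed. In case (II) the bundle $A$ is globally generated, so the node can be smoothed. Finally $\mathrm H^1(A^{-1}\otimes Q)=0$, so $A$ extends to all nearby pairs.

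\subsection{Orientations}
Consider real good pairs for which every component of $C$ is real, $\R C\neq\varnothing$, and $f(\R C)\subset L$. Let $\lambda$ be the real part of $\det\mathrm R\Gamma(C,N(-D))$. If $f$ is balanced, the cohomology vanishes, and $\lambda=\R$ has a tautological orientation.

\begin{prop}\label{prop:orient}
The lines $\lambda$ have a continuous orientation which, for balanced $f$, is $\spi(f)$ times the tautological one.
\end{prop}

\begin{proof}
Choose a real admissible $A$. By Serre duality and adjunction,
$$\det\mathrm R\Gamma(N(-D))=\mathrm H^1(A(-D))^\vee\otimes\mathrm H^0(Q(-D))=\mathrm H^0(f^*K_X\otimes Q^2).$$
The line bundle $f^*K_X\otimes Q^2$ is trivial, and its real part is oriented by the orientation of $L$. This gives an orientation $\mathfrak o(A)$ of $\lambda$, continuous in families.

For balanced $f$, the inclusion $A(-D)\subset N(-D)$ is isomorphic to a fixed model $\OO(-2)\subset\OO(-1)^2$, with one of the two orientations of the total space of the real part. Reversing that orientation reverses both $\mathfrak o(A)$ and $\eta(A)$. So, after a universal choice of sign, $\mathfrak o(A)$ is $\eta(A)$ times the tautological orientation.

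In case (I), orient $\lambda$ by $w(A)\mathfrak o(A)$. For balanced $f$ this is the required orientation, by \eqref{eq:eta}. For unbalanced $f$ the admissible subbundles form an affine space, so again the choice of $A$ does not matter. The orientation is continuous because $A$ extends to nearby pairs.

To extend it across case (II), we must show that $w(A)$ takes the same value on all nearby smooth real curves. Near the node, choose real coordinates $(u,v,z)$, varying with the curve, in which the curve is $uv=t$, $z=0$. In the frame of $N$ dual to $(uv-t,z)$, the bundle $A$ is spanned by a vector $(1,c)$. Deform $c$ to zero near the node. For $t=0$, the ribbons of the two real circles then join into an immersed surface which coincides with the plane $z=0$ near the node. For $t>0$ and $t<0$, the ribbon $\R A$ is regularly homotopic to that of one of the two resolutions of the crossing in this surface. The resolutions are embedded circles with the same class modulo $2$. By \eqref{eq:KT} they have the same $q$.
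\end{proof}

This recovers the invariance theorem \cite{We2,We3,So} in the form we need.

\begin{cor}\label{cor:inv}
The number $W_X(\beta,r)$ is independent of the general configuration.
\end{cor}

\begin{proof}
A prime divisor in $X^e$ dominates $X^{e-1}$ under at least one of the $e$ projections. So, by Proposition \ref{prop:good}, all stable maps are good over the complement of a closed subset of codimension two in $X^e$. Removing this subset leaves the space $L^r\times X^{(e-r)/2}$ of real configurations connected. Over what remains, the real evaluation map is a proper map between manifolds of equal dimension. Its determinant line is $\lambda$, so Proposition \ref{prop:orient} orients it. Its degree is $\sum\spi(f)$.
\end{proof}

\subsection{A chain bounding the real locus}
Let $\xx$ be a general real configuration of $e-1$ points, consisting of $r-1$ points of $L$ and conjugate pairs. Let $B$ be the space of real stable maps of class $\beta$ through $\xx$ whose real locus is nonempty and maps to $L$, and whose image is not contained in $Z$. Write $D'$ for the divisor of markings. Adding a general marking on the component which does not map into $Z$ gives a good pair. It follows that $\mathrm H^1(N(-D'))=0$, and $B$ is a smooth surface.

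Let $U\to B$ be the universal curve with the rigid components removed. It is a real $4$-manifold. Each fiber is a sphere, possibly with one real point removed, and the hypersurface $\R U$ divides it into two halves.

At $(f,p)\in\R U$, the tangent space of $\R U$ is an extension of $\mathrm H^0(N(-D'))_\R$ by $T_p\R C$. The map $\mathrm H^0(N(-D'))_\R\to \R N(-D')_p$ has determinant line $\lambda$, for $D=D'+p$. The space $T_p\R C\oplus\R N(-D')_p$ is oriented by $L$, since $N$ has rank two. Thus Proposition \ref{prop:orient} orients $\R U$, in such a way that $\R U\to L$ has local degree $\spi(f)$ at a general point of a balanced curve.

Cut $U$ along $\R U$. Each half of a fiber has connected boundary. Hence the resulting manifold $\widehat U$ has a unique orientation for which the double covering $\partial\widehat U\to\R U$ preserves orientation.

\begin{prop}\label{prop:chain}
The map $\widehat U\to X$ defines a class $\Gamma\in\mathrm H_4(X,L)$ with
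$$\partial\Gamma=2W_X(\beta,r)[L].$$
\end{prop}

\begin{proof}
By compactness of the space of stable maps, $\widehat U\to X$ is proper over $X\setminus Z$. It therefore defines a class in $\mathrm H_4(X,L\cup Z)$. This group equals $\mathrm H_4(X,L)$, since $Z$ has real dimension at most two. The degree of $\partial\widehat U$ over a general point of $L$ is $2W_X(\beta,r)$.
\end{proof}

\section{Interpolating points on a section}

\subsection{The complex identity}
The specialization rests on the following lemma.

\begin{lem}\label{lem:bezout}
Let $S$ be a smooth section, and consider genus zero stable maps of degree $e$ to $X$.

\emph{(a)} If such a map passes through $e-1$ general points of $S$ and some component of its image lies in $S$, then it is one of the finitely many rational curves of degree $e$ in $S$ through these points. They are all immersed.

\emph{(b)} If $S$ is general, every such map through $e$ general points of $S$ is a balanced curve meeting $S$ transversally, at these points only.
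\end{lem}

\begin{proof}
A component of degree $a$ contains at most $a-1$ of the points if it lies in $S$, and at most $a$ otherwise. In (a) there is therefore exactly one component in $S$, all multiplicities are one, and no point lies on two components. The other components meet $S$ only at the given points, so they miss the component in $S$. By connectedness there are none. Now apply Lemma \ref{lem:surface}.

In (b), the same count shows that no component lies in $S$, and that a component of degree $a$ has multiplicity one and meets $S$ transversally at $a$ of the points. It is free, so it moves in a smooth family of dimension $2a$. Intersection with $S$ locally maps this family to $S^a$, and this map is \'etale at our curve by generic smoothness. Its differential is $\mathrm H^0(N)\to N|_{f^*S}$, so the curve is balanced. Distinct components would be disjoint, as in Lemma \ref{lem:threefold}.
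\end{proof}

For a curve as in (a), with markings $D'$, put $A=N_{f/S}$ and $Q=f^*H$. Then
\begin{equation}\label{eq:ext}
0\to A(-D')\to N(-D')\to Q(-D')\to0
\end{equation}
is exact, with outer terms $\OO(-1)$ and $\OO(1)$. So $\mathrm H^0(N(-D'))=\mathrm H^0(\OO(1))$ and $\mathrm H^1(N(-D'))=0$.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
By deformation invariance we may take $X$ and $S$ general. We prove that, for all $\alpha,\alpha'\in\mathrm H_2(S,\Z)$,
\begin{equation}\label{eq:general}
\langle\pt^{e-1},j_*\alpha,j_*\alpha'\rangle^X_{0,\beta}=(\alpha\cdot\alpha')N_X(\beta)+\sum_{j_*\gamma=\beta}(\gamma\cdot\alpha)(\gamma\cdot\alpha')N_S(\gamma).
\end{equation}
The left side vanishes for classes in $\Lambda$, so this suffices. By bilinearity we may assume that $\alpha$ and $\alpha'$ are general very ample curves. Take a general $\yy\in S^{e-1}$, and consider the preimage of $\{\yy\}\times\alpha\times\alpha'$ in $\overline{\mathcal M}_{0,e+1}(X,\beta)$.

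If the last two markings have distinct images, the curve meets $S$ in $e+1$ points, so Lemma \ref{lem:bezout}(a) applies. A curve of class $\gamma$ can be marked in $(\gamma\cdot\alpha)(\gamma\cdot\alpha')$ ways. A tangent vector to the preimage gives, by \eqref{eq:ext}, a section of $\OO(1)$ with two zeros. So the curve does not move to first order, and by transversality neither do the markings.

Otherwise both markings map to some $p\in\alpha\cap\alpha'$. By Lemma \ref{lem:bezout}(b), there are $N_X(\beta)$ curves through $(\yy,p)$. Each gives one stable map, with the two markings on a contracted component. There the moduli space is locally the fiber square of the universal curve over $\overline{\mathcal M}_{0,e-1}(X,\beta)$. A tangent vector to the preimage moves the two images by vectors in $T_p\alpha$ and $T_p\alpha'$ with the same projection to $N_p$. Since $T_pS\to N_p$ is an isomorphism, both vectors vanish. As the curve is balanced, the tangent vector is zero.

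Thus the preimage is finite and reduced, and consists of unobstructed maps. Counting its points gives \eqref{eq:general}.
\end{proof}

\subsection{The real identity}
We first check the definition of the linking number.

\begin{lem}\label{lem:lk}
A real class $\delta\in\Lambda$ lifts to $\mathrm H_2(S\setminus\R S,\Q)$. If $[L]=0$, the linking number of the lift with $L$ depends only on $\delta$.
\end{lem}

\begin{proof}
Conjugation acts by $-1$ on the rank two normal bundle of $\R S$, hence trivially on $\mathrm H_*(S,S\setminus\R S)$. So the anti-invariant class $\delta$ lifts, and two lifts differ by a $\tau_*$-invariant class. The choice of a chain bounded by $L$ is irrelevant, because $j_*\delta=0$. Finally, $\tau$ fixes $L$ and reverses the orientation of $X$. It therefore changes the sign of linking numbers, and the invariant difference has linking number zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
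Let $\yy\in S^{e-1}$ be the chosen real configuration. Let $C^1,\dots,C^k$ be the real rational curves in $S$ through $\yy$ which have class $\beta$ in $X$ and real branch in $F$. Represent $\delta$ by a smooth rational cycle $\Delta$ in $S\setminus(\R S\cup\yy)$, transverse to these curves.

By Proposition \ref{prop:chain}, if $[L]=0$ then $\Gamma\cdot\Delta=2\lk(\delta,L)W_X(\beta,r)$. If $[L]\neq0$, then $W_X(\beta,r)=0$, so $\Gamma$ comes from $\mathrm H_4(X)$ and $\Gamma\cdot\Delta=0$. It remains to show that $\Gamma\cdot\Delta$ is the sum in \eqref{eq:link}.

A real stable map through $\yy$ and a point $p\in\Delta$ also passes through $\tau(p)\neq p$. It meets $S$ in $e+1$ points, so it is one of the $C^l$, by Lemma \ref{lem:bezout}(a). By \eqref{eq:ext}, the moduli space is smooth over the space of configurations at $C^l$, and $(C^l,D'+p)$ is good for every $p$. Hence the oriented manifold $\widehat U$ is defined near $C^l$ for all $\xx$ close to $\yy$, including $\yy$ itself, and varies continuously. By compactness, no other curves come near $\Delta$. So we may compute $\Gamma\cdot\Delta$ at $\xx=\yy$, provided that the intersection there is transverse.

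Fix $C=C^l$. At a non-real point $z$ of its normalization, the derivative of $\widehat U\to X$ in the direction normal to $S$ is
$$\mathrm H^0(N(-D'))_\R=\mathrm H^0(\OO(1))_\R\longrightarrow\OO(1)_z,$$
which is an isomorphism. Thus, away from $\yy$ and $L$, the manifold $\widehat U$ is transverse to $S$ and cuts out the two halves of $C$. We claim that each half occurs with $w(A)$ times its complex orientation.

The sign is determined by $w(A)\mathfrak o(A)$ and the linear data \eqref{eq:ext}. It does not change if we vary the real extension class, keeping $A$, $Q$ and the factor $w(A)$ fixed. We may therefore assume that $N(-D')=\OO^2$. Choose a real coordinate $z$ on the curve and fiber coordinates $(u,v)$ such that $(z,u,v)$ is positively oriented and $A(-D')$ is spanned by $(1,\eta z)$, where $\eta=\eta(A)$. Then $\R U$ carries $\eta w(A)$ times the standard orientation of $\R^3$. The piece $\{\operatorname{Im}z\geq0\}\times\R^2$ of $\widehat U$ carries $\eta w(A)$ times the product orientation. The normal derivative is $(u,v)\mapsto v-\eta zu$, which has sign $\eta$ for $\operatorname{Im}z>0$. The product of the signs is $w(A)$. On the lower half plane both signs are reversed, which proves the claim.

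Consequently $C$ contributes $w(A)(\gamma\cdot\delta)$, where $\gamma$ is its class in $S$. Suppose that $C$, or a nodal perturbation of it, has $m$ solitary nodes and $n$ other real nodes. By adjunction, $2(m+n)\equiv\gamma^2-e+2$ and $2\gamma^2\equiv2e$ modulo $4$. By \eqref{eq:KT},
$$w(A)=i^{\,q_F([\gamma]_F)+2n-e+2}=(-1)^m\,i^{\,q_F([\gamma]_F)+\gamma^2-2e}=(-1)^m\chi(\gamma).$$
Summing over the curves $C^l$ gives \eqref{eq:link}.
\end{proof}

\subsection{Special threefolds of degree one}\label{ss:special}
By Lemma \ref{lem:threefold}(a), on any $X$ the curves through $e$ general points are regular points of the proper evaluation map. They persist, with their signs, under small real deformations of $X$. Hence Corollary \ref{cor:inv} holds for all $X$, and $W_X$ is constant in real families. Likewise, the curves through $e-1$ general points of any smooth $S$ are immersed and persist with their signs. The only possible exception is $\gamma=-K_S$ for $d=1$, and there $\gamma\cdot\delta=0$. Theorem \ref{thm:link} for an arbitrary pair $(X,S)$ therefore follows from the case of a nearby general pair. From now on we drop the generality assumption.

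\section{Saddles and vanishing}\label{s:saddles}

\subsection{Reflections}
We need a criterion for the real curves to cancel in pairs.

\begin{lem}\label{lem:reflect}
Suppose that $b_2(X)=1$, and that a real automorphism $\iota$ of $X$ preserves $L$ and reverses its orientation. Suppose that $\mathrm H_1(L,\Z/2)$ is generated by $\iota$-invariant circles, each lying in an $\iota$-invariant smooth real section. Then all $W_X(\beta,r)$ vanish.
\end{lem}

\begin{proof}
The function $R\mapsto-q(\iota R)$ is the ribbon invariant of another spin structure. So $q(\iota R)=-q(R)+2u(R)$ for some $u\in\mathrm H^1(L,\Z/2)$. For one of the given circles, the ribbon $R$ in the section $S$ is invariant. Hence $u(R)\equiv q(R)\equiv w_1(\R S)(R)\equiv w_1(H)(R)$ modulo $2$. Thus $u=w_1(H)$, which takes the value $e$ on a real curve of degree $e$. Since $q(R_f)\equiv e-1\bmod2$, formula \eqref{eq:sp} gives $\spi(\iota f)=-\spi(f)$. Now compare a configuration with its image.
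\end{proof}

For $d\leq2$, let $\iota_0$ be the involution $y\mapsto-y$. It preserves every section. A singular point of a section lies on the fixed surface $y=0$, along which $\iota_0$ is a reflection.

\begin{proof}[Proof of Theorem \ref{thm:real}]
(a) In local real coordinates $S$ is $z_1^2+z_2^2-z_3^2=t$. The vanishing cycle bounds the ball
$$T=\{(x_1,x_2,ix_3):x\in\R^3,\ |x|^2\leq t\}.$$
Conjugation acts on $T$ as a reflection, so $\delta$ is real. Rotate $(z_1,z_2)$ through a small imaginary angle $i\theta$. This preserves $S$. On the image of $T$, the imaginary part of the coordinates is $(-x_2\sinh\theta,\,x_1\sinh\theta,\,x_3)$. So this image meets $\R X$ only at the origin, transversally. If $[L]=0$, it follows that $\lk(\delta,L)=1$ for one orientation of $\delta$, and \eqref{eq:link} is \eqref{eq:real}. If $[L]\neq0$, both sides of \eqref{eq:real} vanish by Theorem \ref{thm:link}.

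(b) Suppose that $L$ has no saddle. If $d=1$, assume that $X$ is general; the remaining threefolds of degree one are covered by (c).

\emph{Case 1: some real section $s=0$ has an ordinary node at a point $p\in L$.} This is automatic for $d\geq3$. Indeed, Lefschetz pencils have singular members since $\Lambda\neq0$, and the real points over $L$ are Zariski dense in the irreducible conormal variety of $X$.

The Hessian of $s$ at $p$ is definite. We first show that $d\leq3$. If $d\geq3$, four real sections give affine coordinates near $p$. We regard sections as functions of these coordinates; subtracting an affine function from a section gives a section. For any real section $h$, the Hessian of $h$ must be proportional to that of $s$ at all nearby real points. Otherwise a combination of the two would be nondegenerate and indefinite, giving a saddle. Write $h_{ij}=\mu s_{ij}$. Differentiating gives $\mu_ks_{ij}=\mu_is_{kj}$, so $\mu$ is constant. Hence $h^0(H)=5$ and $d=3$. This proves the first assertion of (b).

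A suitable general perturbation $S$ of $s=0$ meets $L$ in a small sphere $F_1$ around $p$, and possibly in other components. If there are others, choose $e$ general points on $S$ with one real point on $F_1$ and the remaining real points on the other components. By Lemma \ref{lem:bezout}(b), a real curve through them would cross $F_1$ exactly once. This is impossible, since $F_1$ bounds a ball. By properness no real curve passes through nearby configurations, and $W_X(\beta,r)=0$.

If $L\cap S=F_1$, take a general real pencil spanned by $S$ and a section missing the ball. It defines a Morse map $L\to\R\PP^1$ with an extremum in the ball. All its critical points are extrema, since there are no saddles. By Reeb's theorem \cite{Re}, a closed connected manifold with such a map is homeomorphic to a sphere. For $d\leq2$, apply Lemma \ref{lem:reflect} to $\iota_0$, which fixes $p$. For $d=3$, the locus $\R X$ is disconnected, since $H$ is nontrivial on some component of a hypersurface of odd degree. The smooth real cubic threefolds with disconnected real locus form one deformation class \cite{Kr}. We may thus take $X$ to be a small perturbation of $x_0(x_1^2+\dots+x_4^2-x_0^2)=0$ which is even in $x_4$. Apply Lemma \ref{lem:reflect} to $x_4\mapsto-x_4$.

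\emph{Case 2: no real section has an ordinary node on $L$.} Then $d\leq2$.

If $d=2$, then $L$ misses the ramification divisor, because a general tangent plane of a smooth quartic gives a node. So $f_4$ is positive and $L\cong\R\PP^3$. Positive quartics form a convex open set, in which the singular ones have real codimension at least two. We may therefore assume that $f_4=\sum x_i^4$. The section $x_0=0$ contains a generator of $\mathrm H_1(L,\Z/2)$, and Lemma \ref{lem:reflect} applies to $x_0\mapsto-x_0$.

If $d=1$, the critical locus of the elliptic fibration is a smooth curve, by Bertini's theorem. If it met $L$, it would do so in an arc. Every point of the arc is singular on some real section, and all but finitely many are ordinary nodes. Hence the critical locus misses $L$. After blowing up $o$ if necessary, $L$ is thus a fiber bundle over $\R\PP^2$ whose fibers are unions of $\iota_0$-invariant circles. The points with $y=0$ form a covering of $\R\PP^2$, which is trivial because they are ordered by $z$. So the bundle has a cross-section fixed by $\iota_0$, and its fiber is connected. The group $\mathrm H_1(L,\Z/2)$ is generated by a fiber and by the lift of a line to this cross-section. Both lie in the preimage of a general real line, and Lemma \ref{lem:reflect} applies to $\iota_0$.

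(c) We may deform $X$ to be general, and by the above we may assume that $L$ has a saddle. The involution $\iota_0$ fixes the saddle, so it preserves $L$, $S$ and $F$. On $S$ it is the Bertini or Geiser involution, and acts by
$$\gamma\longmapsto-\gamma-\frac{2e}{d}K_S.$$
In the cases considered $2e/d$ is even. So $\chi(\gamma)$ is preserved, while $\gamma\cdot\delta$ changes sign. Applying \eqref{eq:real} to a configuration on $S$ and to its image gives $W_X(\beta,r)=-W_X(\beta,r)$.
\end{proof}

\subsection{The quintic example}\label{ss:quintic}
A real point of the threefold in \eqref{eq:quintic} is an unordered triple of orthogonal axes in $\R^3$, so $SO(3)$ acts transitively on $\R X$. The three lines through the point are obtained by keeping one axis fixed. They are real and are permuted by this connected group, so $W_X(1,1)=\pm3$.

Take $(S,\delta)$ as in Theorem \ref{thm:real}(a), and mark $S$ so that $\delta=h-E_1-E_2-E_3$. Exactly six lines $\ell\subset S$ have $\ell\cdot\delta\neq0$, and for them $\ell\cdot\delta=\pm1$. By \eqref{eq:real}, all six are real and $\chi(\ell)(\ell\cdot\delta)$ is constant. Together with $K_S$ they span $\mathrm H_2(S,\Q)$, so $S$ is the blowup of four real points.

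The function $\chi$ is now a character with $\chi(E_1)=\chi(E_2)=\chi(E_3)=-\chi(h)$. There are four of these: $(-1)^a$, $(-1)^{a+e}$, and their transforms by the Cremona involution. That involution is a real automorphism of $S$ sending $\delta$ to $-\delta$. So all four characters give the same sum \eqref{eq:real} up to sign, and we may use $(-1)^a$. Averaging $\gamma\cdot\delta=a-b_1-b_2-b_3$ over the permutations of the four points gives $(3e-5a)/4$. This proves \eqref{eq:quintic}.

For $e\leq6$, the only classes of positive arithmetic genus which contribute are the ten classes $-K_S+\ell$. They correspond to plane cubics through eight points, of which $r+2$ are real, so $N_S=12$ and $W_S=r+2$. The other contributing classes have $N_S=W_S=1$. Substituting in \eqref{eq:Z} and \eqref{eq:quintic} gives the table in the introduction.

\end{document}
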